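\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Short proofs for variable non-flat curves]{Short proofs of the maximal
and Hilbert transform bounds along variable non-flat homogeneous curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Guo, Hickman, Lie and Roos on
the variable curves $(t,ut^\alpha)$, $\alpha\ne1$: the $L^p$ bounds, for all
$p>1$, for the maximal operator when $u$ is Lipschitz and for the Hilbert
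transform when $u$ depends only on the first variable. The key point is that an
average over arcs of a fixed height is controlled, strip by strip, by the
one-dimensional Hardy--Littlewood maximal function. This makes lacunary maximal
operators, iterated interpolation, $TT^*$ arguments and shifted maximal
functions unnecessary. The local smoothing estimate we need is proved directly.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha>0$, and let $[t]^\alpha$ denote one of the two functions
$|t|^\alpha$ and $\mathrm{sgn}(t)|t|^\alpha$. A measurable function
$u:\R^2\to\R$ attaches the curve $(t,u(x,y)[t]^\alpha)$ to each point $(x,y)$.
We study two operators built from these curves:
\begin{itemize}
\item the \textbf{maximal operator}, truncated at $0<\varepsilon_0\le\infty$,
\[
\cM_{u,\varepsilon_0}f(x,y)=\sup_{0<\varepsilon<\varepsilon_0}
\frac1{2\varepsilon}\int_{-\varepsilon}^{\varepsilon}
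|f(x-t,y-u(x,y)[t]^\alpha)|\,dt;
\]
\item the \textbf{Hilbert transform}
\[
\cH_uf(x,y)=\mathrm{p.v.}\int_\R f(x-t,y-u(x,y)[t]^\alpha)\,\frac{dt}t .
\]
\end{itemize}
Our purpose is to give simpler proofs of the two main theorems of Guo, Hickman,
Lie and Roos \cite{GHLR}.

\begin{thm}\label{thm:max}
Let $\alpha>0$, $\alpha\neq1$, and let $u:\R^2\to\R$ be measurable.
\begin{enumerate}
\item For $2<p\le\infty$ we have
$\|\cM_{u,\infty}f\|_p\le C_{p,\alpha}\|f\|_p$.
\item Suppose that
\begin{equation}\label{eq:lip}
|u(x,y)-u(x,y')|\le L|y-y'|\qquad\text{for all }x,y,y'\in\R,
\end{equation}
and put $\varepsilon_0=(8L)^{-1/\alpha}$. Then for $1<p\le2$ we have
$\|\cM_{u,\varepsilon_0}f\|_p\le C_{p,\alpha}\|f\|_p$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:HT}
Let $\alpha>0$, $\alpha\ne1$, and let $u$ be measurable and independent of $y$.
Then for $1<p<\infty$ we have $\|\cH_uf\|_p\le C_{p,\alpha}\|f\|_p$.
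\end{thm}

\begin{rem}
Part (2) is stated in \cite{GHLR} for $u$ Lipschitz in both variables, whereas
\eqref{eq:lip} asks for no regularity in $x$. We allow $L=0$, with
$\varepsilon_0=\infty$. Thus Theorem \ref{thm:max} also contains the
one-variable maximal theorem \cite[Corollary 1.3]{GHLR}.
\end{rem}

\subsection{Historical background}

For $\alpha=1$ and Lipschitz $u$, truncated operators of this kind are the
subject of the conjectures of Zygmund and Stein; see Lacey and Li \cite{LL}.
Bateman and Thiele \cite{BT} proved the analogue of Theorem \ref{thm:HT} for
lines in the range $p>3/2$.

In the curved case, part (1) of Theorem \ref{thm:max} is due to Marletta and
Ricci \cite{MR}, who derived it from Bourgain's circular maximal theorem
\cite{Bou86}. It was reproved in \cite{GHLR} by the local smoothing method of
Mockenhaupt, Seeger and Sogge \cite{MSS}. Part (2) and Theorem \ref{thm:HT}
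originate in \cite{GHLR}, following single annulus estimates of Guo \cite{Guo}.
Later, Liu, Song and Yu \cite{LSY} extended Theorem \ref{thm:max} to more
general curves, and Yu and Li \cite{YL}, Lie \cite{Lie} and Wan \cite{Wan}
extended Theorem \ref{thm:HT}. Di Plinio, Guo, Thiele and Zorin-Kranich
\cite{DGTZ} bounded the truncated Hilbert transform for Lipschitz $u$.
Hypothesis \eqref{eq:lip} appears in their work.

\subsection{Comments on the proofs}

The proof of part (2) in \cite{GHLR} sorts the points of the plane by the dyadic
size of $u$. Putting the pieces together again takes two auxiliary coefficient
functions, two Nagel--Stein--Wainger iterations, and a separate theorem on the
maximal operator along the whole lacunary family $(t,2^n[t]^\alpha)$, $n\in\Z$.
The lacunary theorem and the iteration are retained in \cite{LSY}.

The new step here is Lemma \ref{lem:strip}, which bounds the average over arcs
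of height $h$ on every $L^p$, $p>1$, for all sizes of $u$ at once. Such an arc
survives the truncation only if $|u|>4Lh$. In that case $u$ is essentially
constant on vertical segments of length $h$. So within a horizontal strip of
height $h$ the width of the arc essentially depends on $x$ alone, and the
Hardy--Littlewood theorem in $x$ applies. Given this lemma, part (2) follows
from a single inequality $B\lesssim1+B^{1-p/2}$ for the operator norm $B$.

The same inequalities yield the square function estimate behind Theorem
\ref{thm:HT} for $p\le2$. For $p>2$ we obtain it by decomposing the squares of
the summands in frequency, much as in Rosenthal's inequality for martingales.
This replaces both the $TT^*$ argument and the vector-valued shifted maximal
inequality of \cite{GHLR}.

The other ideas are borrowed. From \cite{GHLR} we keep the decomposition by
height, the use of local smoothing, the change of variables
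$y\mapsto y-u(x,y)t^\alpha$, Minkowski's inequality in $y$ (used there when
$u=u(x)$), and the reductions in Section \ref{sec:HT} that lead to
\eqref{eq:sq}. The use of positivity for $p<2$ comes from Nagel, Stein and
Wainger \cite{NSW}; its non-iterative form goes back to Christ, see \cite{Car}.
The estimate in Appendix \ref{app} is weaker than that of \cite{MSS}, and we
prove it so that only textbook results are assumed. We follow Wolff's route
through decoupling \cite{Wol}. The bilinear restriction and Bourgain--Guth
arguments of \cite{GHLR} are replaced by five applications of the $L^4$
orthogonality of Fefferman and C\'ordoba \cite{Fef,Cor}, arranged as in the
iteration of Pramanik and Seeger \cite{PS} (see also \cite[Section 8]{BD}).

\medskip
\noindent\textbf{Structure of the paper.}
\begin{itemize}
\item Section \ref{sec:annulus} contains the one estimate that uses curvature.
\item Sections \ref{sec:max} and \ref{sec:HT} deduce Theorems \ref{thm:max} and
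\ref{thm:HT} from it.
\item Appendix \ref{app} proves the $L^4$ bound used in Section
\ref{sec:annulus}.
\end{itemize}

\medskip
\noindent\textbf{Notation.}
Implicit constants, and the exponent $\gamma>0$, depend only on $p$ and $\alpha$
and may change from line to line. It suffices to prove the theorems for Schwartz
functions $f$. We write $M$ for the Hardy--Littlewood maximal operator on $\R$,
and $M_1,M_2$ for its action in $x$ and in $y$.

Fix a smooth even function $\Phi$, non-increasing on $[0,\infty)$, equal to $1$
on $[-1,1]$ and supported in $[-2,2]$. Put $\varphi(w)=\Phi(w)-\Phi(2w)$. Let
$(\xi,\eta)$ be dual to $z=(x,y)$, and let $P_j$ and $P_{\le j}$ have the
multipliers $\varphi(2^{-j}\eta)$ and $\Phi(2^{-j}\eta)$. With
$\tilde P_j=P_{j-1}+P_j+P_{j+1}$ we have $P_j=P_j\tilde P_j$. For $1<p<\infty$
we use the Littlewood--Paley and Fefferman--Stein inequalities (see
\cite{Stein})
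\begin{gather*}
\|(P_jf)\|_{L^p(\ell^2)}\sim\|f\|_p,\qquad
\Big\|\sum_jP_jg_j\Big\|_p\lesssim\|(g_j)\|_{L^p(\ell^2)},\\
\|(M_ig_j)\|_{L^p(\ell^2)}\lesssim\|(g_j)\|_{L^p(\ell^2)}\quad(i=1,2).
\end{gather*}
The first of these implies
\begin{equation}\label{eq:lp}
\sum_j\|\tilde P_jf\|_p^p\lesssim\|f\|_p^p\qquad(2\le p<\infty),
\end{equation}
and the same holds for projections in $x$. Finally, $W_j$ is convolution in $y$
with $2^j(1+2^j|y|)^{-2}$. Then $|P_{\le j}f|\lesssim W_j|f|$, and for $g\ge0$
\begin{equation}\label{eq:W}
W_jg(x,y-h)\lesssim W_jg(x,y)\lesssim M_2g(x,y)\qquad\text{if }|h|\le2^{1-j}.
\end{equation}

\section{A single annulus estimate}\label{sec:annulus}

Let $d\mu(t)=\varphi(t^\alpha)\,dt/t$ on $(0,\infty)$. The average over an arc
of width $r>0$ and height $2^{-j}$ is
\[
A_{r,j}f(x,y)=\int f(x-rt,y-2^{-j}t^\alpha)\,d\mu(t).
\]
By \eqref{eq:W}, low vertical frequencies are harmless:
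\begin{equation}\label{eq:low}
|A_{r,j}P_{\le j}f|\lesssim M_1M_2f .
\end{equation}
At higher frequencies curvature produces a gain.

\begin{prop}\label{prop:decay}
For $2<p<\infty$, $j\in\Z$ and $k\ge1$,
\[
\Big\|\sup_{r>0}|A_{r,j}P_{j+k}f|\Big\|_p\lesssim2^{-\gamma k}\|f\|_p .
\]
\end{prop}

\begin{proof}
After a dilation in $y$ we may take $j=0$. Put $\lambda=2^k$. The operator is
trivially bounded on $L^\infty$. By interpolation it suffices to show that its
norm is $O(1)$ on $L^2$ and $O(\lambda^{-1/40})$ on $L^4$.

The multiplier of $A_{r,0}P_k$ is $m(r\xi,\eta)$, where
\[
m(\xi,\eta)=\varphi(\eta/\lambda)\int e^{i\eta(\sigma t-t^\alpha)}\,d\mu(t),
\qquad\sigma=-\xi/\eta .
\]
We keep only the part of $m$ with $\eta>0$; the other part follows by complex
conjugation. Choose $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near
$\{\alpha t^{\alpha-1}:t\in\operatorname{supp}\mu\}$.

On the support of $(1-\chi(\sigma))m$, the $t$-derivative of the phase has size
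$\gtrsim\lambda+|\xi|$. Integration by parts shows that this multiplier and its
derivatives are $O((\lambda+|\xi|)^{-3})$. Its kernel is therefore
$O(\lambda^{-1}(1+|x|)^{-2}(1+|y|)^{-2})$, and it contributes
$O(\lambda^{-1}M_1M_2f)$ uniformly in $r$.

Let $T_r$ be the remaining operator, with multiplier
$\chi(r\sigma)m(r\xi,\eta)$. For $2^n\le r\le2^{n+1}$ it sees only the
frequencies $|\xi|\sim2^{-n}\lambda$. Bound the supremum over $n$ by an $\ell^p$
sum. By \eqref{eq:lp} in the variable $x$ and a dilation in $x$, it is then
enough to treat $1\le r\le2$.

For $\sigma>0$ the function $t\mapsto\sigma t-t^\alpha$ has exactly one critical
point in $(0,\infty)$. It is non-degenerate, and the critical value is
\[
q(\sigma)=(\alpha-1)(\sigma/\alpha)^\beta,\qquad
\beta=\frac\alpha{\alpha-1}\notin\{0,1\}.
\]
In particular $q''$ does not vanish. By stationary phase
\cite[Section 1.1]{Sogge}, the integral in the definition of $m$ equals
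$e^{i\eta q(\sigma)}a(\sigma,\eta)$, where
$|\partial_\sigma^l\partial_\eta^na|\lesssim_{l,n}\eta^{-1/2-n}$ for $\eta\ge1$
and $\sigma\in\operatorname{supp}\chi$. Since $q(r\sigma)=r^\beta q(\sigma)$,
the multiplier of $T_r$ has the form
\[
\lambda^{-1/2}\,b_r(\xi/\lambda,\eta/\lambda)\,e^{ir^\beta\eta q(\sigma)} .
\]
Here the $b_r$ have uniformly bounded derivatives and are supported in a fixed
compact subset of the quadrant $Q=\{\xi<0<\eta\}$. Take $b\in C_c^\infty(Q)$
equal to $1$ on that subset. Take a Schwartz function $\omega$ with
$\hat\omega$ compactly supported and $|\omega|\ge1$ between $1$ and $2^\beta$.
Define
\begin{equation}\label{eq:F}
F(z,s)=\omega(s)\iint e^{i(x\xi+y\eta+s\eta q(\sigma))}\,
b(\xi/\lambda,\eta/\lambda)\,\hat f(\xi,\eta)\,d\xi\,d\eta .
\end{equation}
The kernels of the multipliers $b_r(\cdot/\lambda)$ have a common majorant
$\kappa(z)=C\lambda^2(1+\lambda|z|)^{-3}$. Hence
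$|T_rf|\lesssim\lambda^{-1/2}\kappa*\sup_s|F(\cdot,s)|$. As a function of $s$,
$F$ has frequencies $O(\lambda)$, so Bernstein's inequality gives
\[
\Big\|\sup_{1\le r\le2}|T_rf|\Big\|_p
\lesssim\lambda^{-\frac12+\frac1p}\|F\|_{L^p(\R^3)} .
\]
Now $\|F\|_2\lesssim\|f\|_2$ by Plancherel's theorem, and
$\|F\|_4\lesssim\lambda^{9/40}\|f\|_4$ by Lemma \ref{lem:ls}. These give the two
required bounds.
\end{proof}

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

\subsection{Preliminaries}

The hypotheses are unchanged if we replace $u$ by $|u|$ or reflect a coordinate.
Splitting according to the signs of $t$ and $u$, we may therefore assume that
$f,u\ge0$ and integrate over $t>0$ only. Where $u=0$ the operator is dominated
by $M_1$. Where $u>0$, put $r_j(z)=(2^ju(z))^{-1/\alpha}$. On the set
\[
E_j=\{z:u(z)>2^{-j-1}\varepsilon_0^{-\alpha}\}
\]
define
\[
\cA_jf(z)=A_{r_j(z),j}f(z)
=\int_0^\infty f(x-t,y-u(z)t^\alpha)\,\varphi(2^ju(z)t^\alpha)\,\frac{dt}t ,
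\]
and let $\cA_jf=0$ off $E_j$. These are positive linear operators.

Insert $1=\sum_j\varphi(2^ju(z)t^\alpha)$ into the average over
$0<t<\varepsilon$, where $\varepsilon<\varepsilon_0$. The $j$-th term vanishes
unless $2^ju(z)\varepsilon^\alpha>1/2$. In that case $z\in E_j$ and
$r_j(z)\lesssim\varepsilon$, and the term is
$\lesssim\varepsilon^{-1}r_j(z)\cA_jf(z)$. Summing a geometric series, we find
that the average is $\lesssim\sup_j\cA_jf(z)$. It remains to bound this
supremum. By \eqref{eq:low},
\begin{equation}\label{eq:split}
\cA_jf\lesssim M_1M_2f+\sum_{k\ge1}|\cA_jP_{j+k}f| .
\end{equation}

\subsection{The case $p>2$}

For $2<p<\infty$, Proposition \ref{prop:decay} and \eqref{eq:lp} give
\begin{equation}\label{eq:sup}
\Big\|\sup_j|\cA_jP_{j+k}f|\Big\|_p
\le\Big(\sum_j\|\cA_jP_{j+k}\tilde P_{j+k}f\|_p^p\Big)^{1/p}
\lesssim2^{-\gamma k}\|f\|_p .
\end{equation}
Together with \eqref{eq:split} this proves part (1), the case $p=\infty$ being
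trivial.

\subsection{$L^p$ estimates for $p\le2$}

Now assume \eqref{eq:lip} and $\varepsilon_0=(8L)^{-1/\alpha}$, so that
$E_j=\{u>4L2^{-j}\}$.

\begin{lem}\label{lem:strip}
For $1<p<\infty$ and $j\in\Z$ we have $\|\cA_jf\|_p\lesssim\|f\|_p$.
\end{lem}

\begin{proof}
Let $I$ be an interval of length $h=2^{-j}$, let $9I$ be the concentric interval
of length $9h$, and put $g_I(x)=\|f(x,\cdot)\|_{L^p(9I)}$. We claim that for
every $x$
\begin{equation}\label{eq:strip}
\|\cA_jf(x,\cdot)\|_{L^p(I)}\lesssim Mg_I(x).
\end{equation}
The left side vanishes unless $(x,y_0)\in E_j$ for some $y_0\in I$. Fix such a
point and put $u_0=u(x,y_0)$. Then $Lh<u_0/4$, so by \eqref{eq:lip}
\[
\tfrac34u_0\le u(x,y)\le\tfrac54u_0\qquad\text{for all }y\in I.
\]
Hence, for all $y\in I$, the cutoff $\varphi(u(x,y)t^\alpha/h)$ is supported in
the same interval
\[
R=\{t>0:h/3\le u_0t^\alpha\le3h\}.
\]
For $t\in R$ and $y\in I$ we have $Lt^\alpha\le3/4$ and $u(x,y)t^\alpha\le4h$.
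So the Lipschitz map $y\mapsto y-u(x,y)t^\alpha$ has derivative at least $1/4$
and sends $I$ into $9I$. Minkowski's inequality and this change of variables
give
\[
\|\cA_jf(x,\cdot)\|_{L^p(I)}\le4^{1/p}\int_Rg_I(x-t)\,\frac{dt}t
\lesssim Mg_I(x),
\]
because the endpoints of $R$ have ratio $9^{1/\alpha}$. This proves
\eqref{eq:strip}. Letting $I$ run through a partition of $\R$, we get
\[
\|\cA_jf\|_p^p\lesssim\sum_I\|Mg_I\|_p^p\lesssim\sum_I\|g_I\|_p^p=9\|f\|_p^p .
\qedhere
\]
\end{proof}

Fix $1<p\le2$. Interpolating the lemma, at an exponent below $p$, with
Proposition \ref{prop:decay} gives
\begin{equation}\label{eq:single}
\|\cA_jP_{j+k}f\|_p\lesssim2^{-\gamma k}\|f\|_p .
\end{equation}
Restrict $j$ to a finite set, and let $B$ be the $L^p$ operator norm of
$f\mapsto\max_j\cA_j|f|$. It is finite by the lemma. Consider the linear map
\[
(g_j)\longmapsto(\cA_jP_{j+k}g_j).
\]
On $L^p(\ell^p)$ its norm is $O(2^{-\gamma k})$, by \eqref{eq:single}. On
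$L^p(\ell^\infty)$ its norm is $O(B)$, since $\cA_j$ is positive and
$|P_{j+k}g_j|\lesssim M_2(\max_i|g_i|)$. By the Riesz--Thorin theorem for mixed
norms, its norm on $L^p(\ell^2)$ is $O(2^{-\gamma kp/2}B^{1-p/2})$. Taking
$g_j=\tilde P_{j+k}f$, we obtain
\begin{equation}\label{eq:boot}
\Big\|\Big(\sum_j|\cA_jP_{j+k}f|^2\Big)^{1/2}\Big\|_p
\lesssim2^{-\gamma kp/2}B^{1-p/2}\|f\|_p .
\end{equation}
Inserting this in \eqref{eq:split} and summing over $k$ yields
\[
B\lesssim1+B^{1-p/2}.
\]
Thus $B\lesssim1$, independently of the finite set. Part (2) follows by monotone
convergence. \qed

\section{Proof of Theorem \ref{thm:HT}}\label{sec:HT}

Write $u=u(x)$. Where $u(x)=0$, the operator $\cH_u$ is the Hilbert transform
$H$ in the variable $x$. We therefore restrict to the set where $u(x)\ne0$. For
fixed $x$ the principal value converges in $L^p(dy)$, and
$P_n\cH_uf=\cH_uP_nf$. By the Littlewood--Paley inequality on each vertical
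line, it suffices to prove
\[
\|(\cH_uP_nf)_n\|_{L^p(\ell^2)}\lesssim\|f\|_p .
\]
We split the integral defining $\cH_uP_nf$ by means of
\begin{equation}\label{eq:unity}
1=\Phi(2^n|u(x)||t|^\alpha)+\sum_{k\ge1}\varphi(2^{n-k}|u(x)||t|^\alpha).
\end{equation}

\subsection{Low frequency part}

Let $g=P_nf$ and $r=(2^n|u(x)|)^{-1/\alpha}$. Since
$|\partial_yg|\lesssim2^nW_n|g|$, it follows from \eqref{eq:W} that on the
support of the first term of \eqref{eq:unity}
\[
|g(x-t,y-u(x)[t]^\alpha)-g(x-t,y)|\lesssim(|t|/r)^\alpha M_2g(x-t,y).
\]
The integral of the right side against $dt/|t|$ over $|t|\lesssim r$ is
$O(M_1M_2g)$. What is left is
$\mathrm{p.v.}\int g(x-t,y)\Phi(|t/r|^\alpha)\,dt/t$. This is an average of
truncations of $Hg$, so by Cotlar's inequality it is $O(M_1Hg+M_1g)$. The
operators $M_1$, $M_2$ and $H$ are bounded on $L^p(\ell^2)$. Hence the first
term of \eqref{eq:unity} contributes $O(\|f\|_p)$.

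\subsection{High frequency part}

As in Section \ref{sec:max}, we may assume that $u\ge0$ and $t>0$. The $k$-th
term of \eqref{eq:unity} then produces $\cA_{n-k}P_nf$, with
$\varepsilon_0=\infty$. So it remains to show that, for $1<p<\infty$,
\begin{equation}\label{eq:sq}
S:=\Big\|\Big(\sum_j|\cA_jP_{j+k}f|^2\Big)^{1/2}\Big\|_p
\lesssim2^{-\gamma k}\|f\|_p .
\end{equation}
We may restrict $j$ to a finite set, so that $S<\infty$. For $p\le2$,
\eqref{eq:sq} is \eqref{eq:boot} with $L=0$. By interpolation, it is now enough
to prove $S\lesssim\|f\|_p$ for all $2<p<\infty$.

Put $g_j=P_{j+k}f$ and $G_j=|\cA_jg_j|^2$. As $u$ does not depend on $y$, the
vertical frequencies of $G_j$ satisfy $|\eta|\le2^{j+k+2}$. Therefore
\begin{equation}\label{eq:S}
S^2=\Big\|\sum_jG_j\Big\|_{p/2}
\le\Big\|\sum_jP_{\le j}G_j\Big\|_{p/2}
+\sum_{i=1}^{k+2}\Big\|\sum_jP_{j+i}G_j\Big\|_{p/2}.
\end{equation}
The width $r_j$ is also independent of $y$. So Minkowski's inequality and
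\eqref{eq:W} give
\[
|P_{\le j}G_j|^{1/2}\lesssim(W_jG_j)^{1/2}
\le\cA_j\big[(W_j|g_j|^2)^{1/2}\big]
\lesssim M_1\big[(W_j|g_j|^2)^{1/2}\big].
\]
By the Fefferman--Stein inequality, the first term on the right of \eqref{eq:S}
is
\[
\lesssim\Big\|\sum_jW_j|g_j|^2\Big\|_{p/2}
\lesssim\Big\|\sum_j|g_j|^2\Big\|_{p/2}\lesssim\|f\|_p^2 .
\]
For the middle step, pair with $0\le v\in L^{(p/2)'}$ and use
$W_jv\lesssim M_2v$. For the other terms, the Littlewood--Paley inequality in
$L^{p/2}$, H\"older's inequality and \eqref{eq:sup} give
\[
\Big\|\sum_jP_{j+i}G_j\Big\|_{p/2}
\lesssim\Big\|\Big(\sum_jG_j^2\Big)^{1/2}\Big\|_{p/2}
\le S\,\Big\|\max_jG_j^{1/2}\Big\|_p\lesssim2^{-\gamma k}S\|f\|_p .
\]
Since $(k+2)2^{-\gamma k}\lesssim1$, we arrive at
$S^2\lesssim\|f\|_p^2+S\|f\|_p$. Hence $S\lesssim\|f\|_p$. \qed

\appendix
\section{A local smoothing estimate}\label{app}

\begin{lem}\label{lem:ls}
The function $F$ in \eqref{eq:F} satisfies
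$\|F\|_{L^4(\R^3)}\lesssim\lambda^{9/40}\|f\|_4$.
\end{lem}

On the support of $b(\cdot/\lambda)$ we have $\eta\sim\lambda$, and
$\sigma=-\xi/\eta$ lies in a fixed compact interval on which $|q''|\sim1$. Put
\[
K=\lceil\lambda^{1/10}\rceil,\qquad\delta=K^{-5}\sim\lambda^{-1/2},
\]
and fix $\theta\in C_c^\infty(-1,1)$ with $\sum_{n\in\Z}\theta(\cdot-n)=1$.

\subsection{Reduction to sectors}

The multipliers $\theta(K\eta/\lambda-n)$ are uniformly bounded on $L^4$, and
only $O(K)$ of them meet the support of $b(\cdot/\lambda)$. Since
$\frac9{40}=\frac1{10}+\frac18$, it suffices to prove
\begin{equation}\label{eq:goal}
\|F\|_4\lesssim\lambda^{1/8}\|f\|_4
\end{equation}
when $\eta$ is confined, on the support of $\hat f$, to an interval of length
$2\lambda/K$.

Write $F=\sum_\nu F_\nu$, where $F_\nu$ is obtained by inserting
$\theta(\sigma/\delta-\nu)$ in \eqref{eq:F}. Only indices with
$|\nu|\lesssim\delta^{-1}$ occur. We first check the standard bound
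(cf.\ \cite{MSS,Wol})
\begin{equation}\label{eq:sectors}
\|(F_\nu)\|_{\ell^p(L^p)}\lesssim\|f\|_p\qquad(2\le p\le\infty),
\end{equation}
which holds for every $f$. For $p=2$ it follows from Plancherel's theorem. For
$p=\infty$, let $\sigma_\nu$ be a value of $\sigma$ on the support of the
$\nu$-th multiplier, and substitute
\[
\eta=\lambda\eta',\qquad\xi=-\lambda(\sigma_\nu\eta'+\delta\xi').
\]
Then $\sigma=\sigma_\nu+\delta w$ with $w=\xi'/\eta'$. The product of the
cutoffs has bounded derivatives and is supported where $\eta'\sim1$ and
$|\xi'|\lesssim1$. Up to a linear function of $(\xi',\eta')$, the phase
$s\eta q(\sigma)$ equals
\[
s\lambda\eta'\big[q(\sigma_\nu+\delta w)-q(\sigma_\nu)
-\delta wq'(\sigma_\nu)\big].
\]
Its derivatives are $O(|s|\lambda\delta^2)=O(|s|)$. Linear substitutions and
linear phases do not change the $L^1$ norm of a kernel, so four integrations by
parts bound that norm by $C|\omega(s)|(1+|s|)^4\lesssim1$. This settles
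$p=\infty$, and \eqref{eq:sectors} follows by interpolation.

\subsection{Decoupling in five steps}

For $J\subset\Z$ put $F_J=\sum_{\nu\in J}F_\nu$.

\begin{claim}
Let $J$ consist of $K^n$ consecutive integers, $n\ge1$, and divide it into
consecutive blocks $J_1,\dots,J_K$ of equal size. Then
$\|F_J\|_4^2\lesssim\sum_a\|F_{J_a}\|_4^2$.
\end{claim}

The relevant indices $\nu$ are covered by $O(1)$ blocks of size $K^5$. Applying
the claim for $n=5,4,3,2,1$, and then the Cauchy--Schwarz inequality and
\eqref{eq:sectors}, we get
\[
\|F\|_4^2\lesssim\sum_\nu\|F_\nu\|_4^2
\lesssim\delta^{-1/2}\Big(\sum_\nu\|F_\nu\|_4^4\Big)^{1/2}
\lesssim\lambda^{1/4}\|f\|_4^2 .
\]
This is \eqref{eq:goal}, so Lemma \ref{lem:ls} follows from the claim.

\begin{proof}[Proof of the claim]
It suffices to show that the Fourier supports of the products
$F_{J_a}F_{J_{a'}}$ have bounded overlap, for then
\[
\|F_J\|_4^4=\|F_J^2\|_2^2\lesssim\sum_{a,a'}\|F_{J_a}F_{J_{a'}}\|_2^2
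\le\Big(\sum_a\|F_{J_a}\|_4^2\Big)^2 .
\]
Each block $J_a$ corresponds to a $\sigma$-interval of length comparable to
$\ell=K^{n-1}\delta\gtrsim\lambda^{-1/2}$. Consider four points
\[
\zeta_i=\big(-\eta_i\sigma_i,\ \eta_i,\ \eta_iq(\sigma_i)+O(1)\big),
\qquad1\le i\le4,
\]
each in the Fourier support of some $F_{J_a}$, with
$\zeta_1+\zeta_2=\zeta_3+\zeta_4$. By symmetry we may assume
$\sigma_1\le\sigma_2$, $\sigma_3\le\sigma_4$ and $\sigma_3\le\sigma_1$. Bounded
overlap will follow once we show that
\begin{equation}\label{eq:pair}
|\sigma_1-\sigma_3|+|\sigma_4-\sigma_2|\lesssim\ell .
\end{equation}

The first two coordinates show that, for every affine function $\rho$,
\begin{equation}\label{eq:affine}
\eta_1\rho(\sigma_1)+\eta_2\rho(\sigma_2)
=\eta_3\rho(\sigma_3)+\eta_4\rho(\sigma_4).
\end{equation}
First take $\rho(\sigma)=\sigma-\sigma_1$. Then $\rho(\sigma_i)=O(K\ell)$, while
$\eta_i/\eta_1=1+O(1/K)$. Hence
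\[
0\le\sigma_1-\sigma_3=\sigma_4-\sigma_2+O(\ell).
\]
This proves \eqref{eq:pair} if $\sigma_4\le\sigma_2$.

Otherwise $\sigma_3\le\sigma_1\le\sigma_2\le\sigma_4$. Now let $\rho$ be the
affine function that agrees with $q$ at $\sigma_1$ and $\sigma_2$ (the tangent,
if these coincide). Subtracting \eqref{eq:affine} from the equation for the
third coordinates gives
\[
\eta_3(q-\rho)(\sigma_3)+\eta_4(q-\rho)(\sigma_4)=O(1).
\]
But $(q-\rho)(\sigma)=\frac12q''(\sigma^*)(\sigma-\sigma_1)(\sigma-\sigma_2)$
for an intermediate point $\sigma^*$. So the two terms have the same sign, and
their sizes are $\gtrsim\lambda(\sigma_1-\sigma_3)^2$ and
$\gtrsim\lambda(\sigma_4-\sigma_2)^2$. Both differences are thus
$O(\lambda^{-1/2})$, and \eqref{eq:pair} holds in this case too.
\end{proof}

\end{document}
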